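\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Unif}{\mathrm{Unif}}
\allowdisplaybreaks

\begin{document}
\title{Vector Quantization with a Prescribed Error Distribution
within a Constant of the Minimum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ling and Li constructed deterministic periodic quantizers whose error is uniform over a prescribed set. For the $n$-ball, they bounded the redundancy by $1.617n+4$ bits. In this paper, we determine the minimum entropy of such quantizers to within $2$ bits, for every dimension, every bounded set, and every period lattice for which one exists. If the lattice can be chosen freely, we show that deterministic periodic quantizers come arbitrarily close to the entropy of any randomized quantizer. In particular, every bounded set admits a redundancy below $\log_2 e\approx1.443$ bits. We prove that this constant is the best possible in every dimension.
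\end{abstract}

\section{Introduction}

With a subtractive dither, the error of a lattice quantizer is independent of the input and uniform over a basic cell \cite{zamir}. Only sets that tile the space can arise in this way. Other error distributions are needed in private federated learning \cite{hg} and in neural compression \cite{at}, and it is natural to ask how much entropy they cost.

Ling and Li \cite{ll} approached this question through \emph{shift-periodic quantizers}. These are deterministic and commute with the translations of a lattice, but their cells may have many shapes. Let $A\subseteq\R^n$ be a bounded set with a measure-zero boundary, and let $S$ be a basic cell of the lattice with the same volume, $\mu(S)=\mu(A)$. The main theorem of \cite{ll} gives a shift-periodic quantizer $Q$ with error uniform over $A$ and normalized entropy
\begin{equation}\label{eq:old}
\bar H(Q)\le-\log\mu(A)+\log\frac{\mu(S-A)}{\mu(A)}+4,
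\end{equation}
together with a variant suited to the case where $A$ is close to $S$. We call the nonnegative quantity $\bar H(Q)+\log\mu(A)$ the \emph{redundancy}. By the Brunn--Minkowski inequality, the bound on the redundancy in \eqref{eq:old} is never below $n+4$ bits. For the $n$-ball, the bound derived in \cite{ll} is $1.617n+4$ bits.

The same authors later introduced the rejection-sampled universal quantizer \cite{rsuq}, whose redundancy is at most $\log e$. That quantizer is randomized. The encoder and the decoder share an infinite sequence of independent dithers, and the error has the prescribed distribution after averaging over this sequence. Fixing the sequence does not in general preserve the distribution.

In this paper, we return to deterministic quantizers with an exact error distribution, and prove the following. No assumption on the boundary of $A$ is needed.
\begin{itemize}
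\item For every lattice, we characterize the bounded error densities that can occur. For each of them, the minimum normalized entropy lies between $L$ and $L+2$ bits, where $L$ is an explicit function of the density folded modulo the lattice (Theorem~\ref{thm:main}). If the folded density is supported on a fraction $p_1$ of a basic cell, the gap is also at most $(1+\sqrt{p_1})\log e$.
\item For $n\ge2$ and every $A$, some lattice with $\mu(S)=\mu(A)$ gives a redundancy below $3.38$ bits (Corollary~\ref{cor:siegel}).
\item If larger periods are allowed, the normalized entropy of any randomized quantizer can be approached by deterministic shift-periodic ones. Hence every $A$ admits a redundancy strictly below $\log e$ (Theorem~\ref{thm:free}).
\item The constant $\log e$ cannot be reduced in any dimension, either in the last result or in the first one as $p_1\to0$ (Theorem~\ref{thm:sharp}).
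\end{itemize}

\subsection*{Other Related Works}

Our construction refines the greedy dissection of \cite{ll}. We perform it modulo the lattice, and choose the translations by a potential function that keeps track of how often each point remains to be covered.

The quantity $-L$ is the layered entropy of Hegazy and Li \cite{hl}, applied to the folded density. Up to normalization, $L$ is also the channel simulation divergence of Goc and Flamich \cite{gf}. They showed that the index entropy of greedy rejection sampling \cite{harsha} is within $\log(e+1)$ of this divergence. In their setting the target distribution is matched on average over shared random proposals, whereas here it must be matched by one fixed sequence of translations.

The dissection problem in Section~\ref{sec:spq} is a continuous relative of Tao's entropy transport distance. Tao used random translations to bound the distance to the uniform distribution on a finite abelian group, with a multiplicative constant \cite[Theorem 4.1]{tao}. The loss in our bound is additive.

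\subsection*{Notations}

We write $\log$ for the base-$2$ logarithm and $\ln$ for the natural logarithm. Let $\ell(a):=-a\ln a$, with $\ell(0)=0$, so that a probability sequence $p$ has entropy $H(p)=(\log e)\sum_j\ell(p_j)$ bits. The binary entropy function is $H_b$, the Lebesgue measure is $\mu$, the open unit $n$-ball is $B_n$, and $a_+:=\max\{a,0\}$. All sets and functions are measurable, and $A\subseteq\R^n$ always denotes a bounded set with $\mu(A)>0$.

For a full-rank lattice $\Lambda\subseteq\R^n$, a basic cell is a bounded set whose $\Lambda$-translates partition $\R^n$. Its volume is the covolume $V$. We write $\T:=\R^n/\Lambda$, $\nu$ for the uniform probability measure on $\T$, and $[x]$, $[A]$ for images in $\T$.

\section{Shift-Periodic Quantizer}\label{sec:spq}

We begin with the definitions of \cite{ll}.

\begin{defn}
A map $Q:\R^n\to\R^n$ with countable range is a \emph{shift-periodic quantizer} with lattice $\Lambda$ if the error $x-Q(x)$ is bounded and $\Lambda$-periodic. Let $X$ be uniform over a basic cell. The \emph{error distribution} of $Q$ is the distribution of $X-Q(X)$, and the \emph{normalized entropy} is
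\[
\bar H(Q):=\E\big[-\log\mu\big(Q^{-1}(Q(X))\big)\big].
\]
\end{defn}

Neither depends on the basic cell. Let $H^*(f,\Lambda)$ be the infimum of $\bar H(Q)$ over shift-periodic quantizers with lattice $\Lambda$ and error density $f$. For the distribution $\Unif(A)$ we write $H^*(A,\Lambda)$, and we let $H^*(A):=\inf_\Lambda H^*(A,\Lambda)$.

\subsection{Error Distribution}

Let $f$ be a bounded probability density with bounded support. We call $f$ \emph{admissible} for $\Lambda$ if $Vf$ is integer-valued, after modification on a null set. Thus $\Unif(A)$ is admissible exactly when $V/\mu(A)$ is an integer. The \emph{multiplicity function} of an admissible $f$ is
\[
m([y]):=V\sum_{\lambda\in\Lambda}f(y+\lambda).
\]
It is bounded and integer-valued, and $\int m\,d\nu=1$. In the setting of \eqref{eq:old}, $m([y])$ is the number of points of $y+\Lambda$ in $A$.

\begin{defn}
Let $U\subseteq\T$, and let $m:\T\to\Z_{\ge0}$ be bounded with $\int m\,d\nu=\nu(U)$. A \emph{dissection of $U$ into $m$} is a finite or countable family of sets $T_i\subseteq\T$ and points $z_i\in\T$, such that the $T_i$ partition $U$ up to a null set and
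\[
\sum_i\one_{T_i-z_i}=m\quad\text{almost everywhere}.
\]
Its \emph{cost} is $\sum_i\ell(\nu(T_i))$. The \emph{level sequence} of $m$ is $p_j:=\nu\{m\ge j\}$, $j\ge1$. It is nonincreasing, and its sum is $\nu(U)$.
\end{defn}

The quantization problem depends on $f$ only through $m$. The following is proved in Appendix~\ref{app:reduce}.

\begin{prop}\label{prop:reduce}
Let $f$ be a bounded density with bounded support.
\begin{enumerate}
\item If a shift-periodic quantizer $Q$ with lattice $\Lambda$ has error density $f$, then $f$ is admissible, and $\bar H(Q)=c\log e-\log V$, where $c$ is the cost of some dissection of $\T$ into the multiplicity function $m$.
\item If $f$ is admissible and $\T$ has a dissection into $m$ of cost $c$, then there is such a quantizer with $\bar H(Q)\le c\log e-\log V$.
\end{enumerate}
\end{prop}

\subsection{Normalized Entropy}

For an admissible $f$, let $p$ be the level sequence of its multiplicity function, and define
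\[
L(f,\Lambda):=H(p)-\log V.
\]
We write $L(A,\Lambda)$ in the uniform case.

\begin{prop}\label{prop:lower}
For every admissible $f$, we have $H^*(f,\Lambda)\ge L(f,\Lambda)$.
\end{prop}

\begin{IEEEproof}
As in \cite{gf}, we use the identity
\begin{equation}\label{eq:integral}
\ell(a)=\int_0^1\frac{\min\{a,\theta\}}{\theta}\,d\theta-a,\qquad0\le a\le1.
\end{equation}
Take a dissection of $\T$ into $m$ and $\theta\in(0,1)$. Let $t$ be the number of pieces with $\nu(T_i)>\theta$. The indicators of their translates $T_i-z_i$ add up to at most $\min\{m,t\}$, so their total measure is at most $p_1+\dots+p_t$. Therefore
\[
\sum_i\min\{\nu(T_i),\theta\}\ge t\theta+\sum_{j>t}p_j\ge\sum_j\min\{p_j,\theta\}.
\]
By \eqref{eq:integral}, the cost is at least $\sum_j\ell(p_j)$. Now apply Proposition~\ref{prop:reduce}.
\end{IEEEproof}

To interpret $p$, draw $Y\sim f$, and then draw $J$ uniformly from $\{1,\dots,m([Y])\}$. Then $J\sim p$. Using $H(J)\ge H(J|Y)$, and comparing $p$ with the distribution on $\{1,\dots,\max m\}$ proportional to $1/j$, we get
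\begin{equation}\label{eq:sandwich}
\E\log m([Y])\le H(p)\le\E\log m([Y])+\log(1+\ln\max m).
\end{equation}
Since $m([y])\ge Vf(y)$, Proposition~\ref{prop:lower} implies the bound $\bar H(Q)\ge-h(f)$ of \cite{ll}, where $h$ is the differential entropy.

\section{Main Results}\label{sec:main}

The upper bounds rest on one dissection lemma. For an integer $w\ge2$, let
\[
c_w:=\frac{w(w-1)}2\ln\frac w{w-1},\qquad
g_w(t):=\ln\frac1t+\frac{1-t}t\ln\frac1{1-t/w},\qquad
I_w(r):=\int_0^rg_w(t)\,dt.
\]
For $0<t\le1$, we have the expansion
\begin{equation}\label{eq:series}
g_w(t)=\ln\frac1t+\frac1w-\sum_{i\ge1}\Big(\frac1{iw^i}-\frac1{(i+1)w^{i+1}}\Big)t^i,
\end{equation}
in which every bracket is positive. The lemma is proved in Appendix~\ref{app:dissect}.

\begin{lem}\label{lem:dissect}
Let $U\subseteq\T$, and let $m:\T\to\Z_{\ge0}$ be bounded, with $\int m\,d\nu=\nu(U)=r$ and level sequence $p$. For every integer $w\ge2$, there is a dissection of $U$ into $m$ with cost at most
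\[
\sum_j\ell(p_j)+c_wp_1+I_w(r)-\frac{rp_1^2}2.
\]
\end{lem}

The first theorem concerns a prescribed lattice.

\begin{thm}\label{thm:main}
Let $\Lambda\subseteq\R^n$ be any full-rank lattice, and let $f$ be a bounded density with bounded support. A shift-periodic quantizer with lattice $\Lambda$ and error density $f$ exists if and only if $f$ is admissible. In that case, every such quantizer has $\bar H(Q)\ge L(f,\Lambda)$, and there is one with
\[
\bar H(Q)\le L(f,\Lambda)+\min\big\{2,\ (1+\sqrt{p_1})\log e\big\}\ \text{bits},
\]
where $p_1=\nu\{m\ge1\}$.
\end{thm}

\begin{IEEEproof}
By Propositions~\ref{prop:reduce} and~\ref{prop:lower}, it suffices to find a dissection of $\T$ into $m$ whose cost exceeds $\sum_j\ell(p_j)$ by at most $\ln4$, and one whose cost exceeds it by at most $1+\sqrt{p_1}$.

For the first, take the piece $\{m\ge1\}$ with translation $0$. It remains to dissect $U=\{m=0\}$, of measure $r=1-p_1$, into $(m-1)_+$, whose level sequence is $(p_2,p_3,\dots)$. By Lemma~\ref{lem:dissect} with $w=2$, this can be done with a total excess of at most
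\[
p_2\ln2-\frac{rp_2^2}2+I_2(r).
\]
We have $p_2\le1-r$, and $s\ln2-rs^2/2$ increases for $0\le s\le1-r$, since $rs\le1/4$ there. By \eqref{eq:series}, the excess is therefore at most
\[
F(r):=(1-r)\ln2-\frac{r(1-r)^2}2-r\ln r+\frac{3r}2-\frac{3r^2}{16}-\frac{r^3}{36}.
\]
This function is concave, because $F''(r)=2-3r-1/r-3/8-r/6$ and $3r+1/r>2$. Direct evaluation gives $F(0.7)<1.375$ and $0<F'(0.7)<0.026$. Hence $F(r)<1.375+0.3\cdot0.026<\ln4$ on $[0,1]$.

For the second, let $x=\sqrt{p_1}$. If $x\ge1/2$, then $1+x>\ln4$, and the first dissection suffices. Otherwise, apply Lemma~\ref{lem:dissect} with $U=\T$ and $w=\lceil1/x\rceil\ge3$. Expanding the logarithms gives
\begin{align*}
c_w&=\frac w2-\sum_{i\ge1}\frac{w^{1-i}}{2i(i+1)}\le\frac w2-\frac14-\frac1{12w},\\
I_w(1)&=1+\sum_{i\ge1}\frac{w^{-i}}{i^2(i+1)}\le1+\frac1{2w}+\frac1{9w^2}.
\end{align*}
Since $0\le wx-1\le x$, the excess is at most
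\begin{align*}
c_wx^2+I_w(1)&\le1+x+\frac{(wx-1)^2}{2w}-\frac{x^2}4-\frac{x^2}{12w}+\frac1{9w^2}\\
&\le1+x+x^2\Big(\frac5{12w}-\frac5{36}\Big)\le1+x.
\end{align*}
\end{IEEEproof}

To compare this with \eqref{eq:old}, suppose that $\mu(S)=\mu(A)$. The sets $S-a$, for $a\in A\cap(y+\Lambda)$, are disjoint subsets of $S-A$. Hence $\max m\le\mu(S-A)/\mu(A)$. As $H(p)\le\log\max m$, Theorem~\ref{thm:main} implies \eqref{eq:old} with $2$ in place of $4$. The larger gain is that $H(p)$ need not grow with the dimension.

\begin{cor}\label{cor:siegel}
Let $n\ge2$. For every $A$, there is a lattice $\Lambda$ of covolume $\mu(A)$ with
\[
H^*(A,\Lambda)\le-\log\mu(A)+1+\tfrac32\log3<-\log\mu(A)+3.38.
\]
\end{cor}

\begin{IEEEproof}
Siegel's mean value theorem \cite{siegel} states that, for a continuous compactly supported $\psi$, the mean of $\sum_{\lambda\in\Lambda\setminus\{0\}}\psi(\lambda)$ under the invariant probability measure on lattices of covolume $V$ is $V^{-1}\int\psi$. Take $V=\mu(A)$ and $\psi(x)=\mu(A\cap(A+x))/V$. Then $\psi(0)=1$, $\int\psi=V$, and $\int m^2d\nu=\sum_{\lambda\in\Lambda}\psi(\lambda)$. So some lattice has $\int m^2d\nu\le2$, and for this lattice
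\[
\sum_jjp_j=\int\frac{m(m+1)}2\,d\nu\le\frac32.
\]
The geometric distribution maximizes the entropy for a given mean, so $H(p)\le\frac32\log3-1$. Apply Theorem~\ref{thm:main}.
\end{IEEEproof}

We next let the covolume be arbitrary. Following \cite{rsuq}, a \emph{randomized quantizer} is a map $Q(x,W)$, where $W$ is a random state and $Q(\cdot,W)$ has countable range. It has \emph{error $\Unif(A)$} if $x-Q(x,W)\sim\Unif(A)$ for every $x$. Its normalized entropy is
\[
\limsup_{\tau\to\infty}\big(H(Q(X_\tau,W)\,|\,W)-\log\mu(\tau B_n)\big),
\]
where $X_\tau\sim\Unif(\tau B_n)$ is independent of $W$.

\begin{thm}\label{thm:free}
For every $A$, the following hold.
\begin{enumerate}
\item $H^*(A)$ is at most the normalized entropy of any randomized quantizer with error $\Unif(A)$.
\item If the translates of $A$ by some lattice are disjoint and fill a fraction $\eta<1$ of the space, then
\[
H^*(A)\le-\log\mu(A)+\frac{1-\eta}\eta\log\frac1{1-\eta}.
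\]
\end{enumerate}
In particular, there is always a shift-periodic quantizer with error distribution $\Unif(A)$ and
\[
\bar H(Q)<-\log\mu(A)+\log e.
\]
\end{thm}

The proof is in Appendix~\ref{app:free}. It uses independent states in different parts of a large period, which makes the error nearly uniform. Lemma~\ref{lem:dissect} then makes the error exactly uniform, at a cost that is small regardless of the size of the period.

Finally, we show that $\log e$ is optimal. The proof is in Appendix~\ref{app:sharp}.

\begin{thm}\label{thm:sharp}
Let $n\ge1$ and $\epsilon>0$.
\begin{enumerate}
\item There is a finite union of cubes $A\subseteq\R^n$ with $H^*(A)\ge-\log\mu(A)+\log e-\epsilon$. Consequently,
\[
\sup_{A\subseteq\R^n}\big(H^*(A)+\log\mu(A)\big)=\log e.
\]
\item For every lattice $\Lambda$, there is a set $A$ with $\mu(A)=V$ and $p_1<\epsilon$ such that $H^*(A,\Lambda)\ge L(A,\Lambda)+\log e-\epsilon$.
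\end{enumerate}
\end{thm}

\section{Quantizers with Error Uniform over $n$-Balls}

For the ball, the redundancy bound $1.617n+4$ of \cite{ll} improves to $\log e$ by Theorem~\ref{thm:free}, and to $3.38$ by Corollary~\ref{cor:siegel} if the covolume must equal $\mu(B_n)$. The bound in \cite{ll} was obtained with the cubic lattice. For that lattice, a linear redundancy is unavoidable, and Theorem~\ref{thm:main} gives its exact slope. The proof is in Appendix~\ref{app:cubic}.

\begin{cor}\label{cor:cubic}
Let $\varphi$ be the density of a Gaussian variable with mean $0$ and variance $1/(2\pi e)$, reduced modulo $1$, and let $d:=\int_0^1\varphi\log\varphi\approx0.15$. Then
\[
H^*\big(B_n,\ \mu(B_n)^{1/n}\Z^n\big)=-\log\mu(B_n)+(d+o(1))n.
\]
\end{cor}

In low dimensions, Theorem~\ref{thm:free} transfers the bounds of the randomized scheme in \cite{rsuq} to deterministic quantizers.

\begin{example}
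The hexagonal packing of disks has $\eta=\pi/\sqrt{12}$. Hence there is a shift-periodic quantizer with error distribution $\Unif(B_2)$ and $\bar H(Q)<-1.299$ bits. The bound in \cite{ll} is $-1.01666$ bits.
\end{example}

\begin{example}
The face-centered cubic packing of balls has $\eta=\pi/\sqrt{18}$. Hence there is a shift-periodic quantizer with error distribution $\Unif(B_3)$ and $\bar H(Q)<-1.384$ bits. The bound in \cite{ll} is $-0.77892$ bits.
\end{example}

In both examples, the period of the quantizer may be much larger than that of the packing.

\section{Conclusion and Discussions}

When the lattice is free, the worst-case redundancy of shift-periodic quantizers with uniform error is exactly $\log e$ in every dimension. When the lattice is prescribed, the minimum normalized entropy is $L(f,\Lambda)$ up to a universal additive constant.

We have not determined the best value of the latter constant. It lies between $\log e$ and $2$ bits, and the worst-case gap tends to $\log e$ as $p_1\to0$. We conjecture that $H^*(f,\Lambda)\le L(f,\Lambda)+\log e$ always holds. Our proofs establish existence, and the quantizers may have infinitely many cells per period. The conjectures of \cite{ll} on the optimal quantizers for $B_2$ and $B_3$ are not settled here.

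\appendices

\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}

Fix a basic cell $S$. For the first part, let $a_1,a_2,\dots$ be the values of $Q$ that lie in $S$, and let $C_i=Q^{-1}(a_i)$. The sets $C_i+\lambda=Q^{-1}(a_i+\lambda)$ partition $\R^n$. Hence $\bigcup_iC_i$ is a basic cell, and the sets $T_i=[C_i]$ partition $\T$, with $\nu(T_i)=\mu(C_i)/V$. Computing the error distribution on this basic cell gives
\[
Vf=\sum_i\one_{C_i-a_i}\quad\text{almost everywhere},
\]
so $f$ is admissible. Summing over cosets of $\Lambda$ gives $m=\sum_i\one_{T_i-[a_i]}$. Finally, $\bar H(Q)=-\sum_i\nu(T_i)\log(V\nu(T_i))$, as required.

For the second part, merge any pieces that have the same translation. This does not increase the cost, since $\ell$ is subadditive. For $y\in\T$, list the points $u\in\R^n$ with $[u]=y$, repeating each one $Vf(u)$ times. Order them by the translate of $S$ that contains them, using a fixed enumeration of $\Lambda$. This gives a measurable list $u_1(y),\dots,u_{m(y)}(y)$ of points in the support of $f$.

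Almost every $y$ lies in exactly $m(y)$ of the sets $T_i-z_i$. For $[x]\in T_i$, put $y=[x]-z_i$, let $j$ be the number of indices $i'\le i$ with $y\in T_{i'}-z_{i'}$, and define
\[
Q(x):=x-u_j(y).
\]
On the periodic null set where this is undefined, let $Q(x)$ be the point $\lambda\in\Lambda$ with $x-\lambda\in S$. The error is bounded and periodic. The range is countable, since $[Q(x)]$ is always $0$ or one of the $z_i$.

The map $[x]\mapsto(y,j)$ is injective and acts on each piece by a translation in the first coordinate. It therefore carries $\nu$ to the product of $\nu$ and counting measure, restricted to $\{(y,j):j\le m(y)\}$. Each $u$ occurs $Vf(u)$ times in its list, so the error density is $f$. If $[a]=z_i$, then $Q^{-1}(a)$ maps bijectively onto $T_i$ up to a null set, and has volume $V\nu(T_i)$. This gives the claimed bound on $\bar H(Q)$.

\section{Proof of Lemma~\ref{lem:dissect}}\label{app:dissect}

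Assume $r>0$, and let $\rho=1-1/w$. Call a positive summable sequence $(q_j)_{j\ge1}$ \emph{slowly decaying} if $q_{j+1}\ge\rho q_j$ for all $j$. For $a\ge0$ and $b>0$, let $D(a,b):=a\ln(a/b)+b-a\ge0$. We remove one piece at a time. Along with $U$ and $m$, we update a slowly decaying sequence $q$, and we track the potential $\Psi(p,q)+I_w(r)$, where
\[
\Psi(p,q):=\sum_j\big(\ell(p_j)+D(p_j,q_j)\big)=\sum_j\Big(p_j\ln\frac1{q_j}+q_j-p_j\Big).
\]
The potential is nonnegative, and it is finite because $p$ has finite support.

\emph{Initialization.} For $N\ge1$ and $j\in\Z$, let $q^N_j:=\rho^{(j-N+w-1)_+}$. Since $\sum_{i\ge1}\rho^i=w-1$,
\[
\sum_{j\in\Z}D\big(\one\{j\le N\},q^N_j\big)=\sum_{i=1}^{w-1}i\ln\frac1\rho+\sum_{i\ge1}\rho^i-(w-1)=c_w.
\]
The sequence $q_j:=\sum_N(p_N-p_{N+1})q^N_j$, $j\ge1$, is slowly decaying. We also have $p_j=\sum_N(p_N-p_{N+1})\one\{j\le N\}$. The function $D$ is jointly convex and homogeneous of degree one, hence subadditive. It follows that
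\begin{equation}\label{eq:init}
\Psi(p,q)\le\sum_j\ell(p_j)+c_wp_1.
\end{equation}

\emph{One step.} Let $q$ be any slowly decaying sequence. For $z\in\T$, put
\[
T=U\cap\big(\{m\ge1\}+z\big),\qquad\Delta=\nu(T),\qquad U'=U\setminus T,\qquad m'=m-\one_{T-z}.
\]
Then $m'\ge0$ and $\int m'd\nu=\nu(U')=r-\Delta$. Let $p'$ be the level sequence of $m'$, and define
\[
q'_j:=(1-r)q_j+rq_{j+1}.
\]
The sequence $q'$ is slowly decaying and does not depend on $z$. We claim that some $z$ satisfies
\begin{equation}\label{eq:step}
\ell(\Delta)+\Psi(p',q')+I_w(r-\Delta)\le\Psi(p,q)+I_w(r)-\frac{rp_1^2}2.
\end{equation}

Draw $z$ from $\nu$. For every $y$, the event $y+z\in U$ has probability $r$. Therefore
\[
\E\Delta=rp_1,\qquad\E p'_j=(1-r)p_j+rp_{j+1}.
\]
We have $\sum_jp'_j=\sum_jp_j-\Delta$ and $\sum_jq'_j=\sum_jq_j-rq_1$. Combining these with $D(\Delta,rq_1)\ge0$ gives
\[
\ell(\Delta)+\Psi(p',q')-\Psi(p,q)\le\Delta\ln\frac1{rq_1}+\sum_jp'_j\ln\frac1{q'_j}-\sum_jp_j\ln\frac1{q_j}.
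\]
The expectation of the right-hand side is
\[
rp_1\ln\frac1r+\sum_j\Big((1-r)p_j\ln\frac{q_j}{q'_j}+rp_{j+1}\ln\frac{q_{j+1}}{q'_j}\Big).
\]
By the concavity of the logarithm, $(1-r)\ln(q_j/q'_j)+r\ln(q_{j+1}/q'_j)\le0$. Moreover, $q'_j\ge(1-r/w)q_j$. Hence the $j$-th summand is at most
\[
(1-r)(p_j-p_{j+1})\ln\frac{q_j}{q'_j}\le(1-r)(p_j-p_{j+1})\ln\frac1{1-r/w}.
\]
The sum telescopes, and we obtain
\begin{equation}\label{eq:a}
\E\big[\ell(\Delta)+\Psi(p',q')\big]-\Psi(p,q)\le rp_1g_w(r).
\end{equation}

By \eqref{eq:series}, for $0<t\le r$ we have $g_w(t)-g_w(r)\ge\ln(r/t)\ge1-t/r$. Integrating over $[r-\Delta,r]$ and using $\E\Delta^2\ge(rp_1)^2$ gives
\begin{equation}\label{eq:b}
I_w(r)-\E I_w(r-\Delta)\ge\E\Big[\Delta g_w(r)+\frac{\Delta^2}{2r}\Big]\ge rp_1g_w(r)+\frac{rp_1^2}2.
\end{equation}
By \eqref{eq:a} and \eqref{eq:b}, inequality \eqref{eq:step} holds in expectation, and hence for some $z$.

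\emph{Iteration.} Start from \eqref{eq:init} and repeat the step, stopping if the remaining measure becomes zero. This produces disjoint pieces $T_i$ and translations $z_i$. Let $r_i$ and $s_i$ be the values of $r$ and $p_1$ before step $i$. Summing \eqref{eq:step} and using the nonnegativity of the potential, we get
\[
\sum_i\ell(\nu(T_i))+\sum_i\frac{r_is_i^2}2\le\sum_j\ell(p_j)+c_wp_1+I_w(r),
\]
where the right-hand side refers to the initial data. Since $s_i\ge r_i/\max m$, the series $\sum_ir_i^3$ converges. So the remaining measure tends to zero, as does the integral of the remaining multiplicity function. The pieces thus form a dissection of $U$ into $m$. Keeping only the term $i=1$ of the second sum gives the stated bound.

\section{Proof of Theorem~\ref{thm:free}}\label{app:free}

\emph{First part.} Rescale so that $\mu(A)=1$. Suppose that the randomized quantizer has normalized entropy $R\log e<\infty$. By Fubini's theorem, for almost every state the error lies in $A$ for almost every input. All cells then have volume at most $1$, and in particular $R\ge0$. Fix $\epsilon\in(0,1/2)$. There is $\tau_0$ such that, for $\tau\ge\tau_0$,
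\begin{equation}\label{eq:ballcost}
\E\sum_C\ell\big(\mu(C\cap\tau B_n)\big)\le(R+\epsilon)\mu(\tau B_n),
\end{equation}
where the sum runs over the cells of $Q(\cdot,W)$.

By Vitali's covering theorem and scaling, some cube of integer side $b$ contains finitely many disjoint balls of radius at least $\tau_0$ that fill a fraction $\beta\ge1-\epsilon$ of it. On a ball with center $o$, use the quantizer $x\mapsto o+Q(x-o,W)$. Let $\Lambda=bM\Z^n$, where the integer $M$ is large enough that $A$ maps injectively into $\T$. The covolume $k=(bM)^n$ is an integer, so $\Unif(A)$ is admissible, with multiplicity function $k\one_{[A]}$.

Tile $\T$ by $M^n$ copies of the cube, using an independent state in each copy. The cells inside the balls give disjoint pieces $T_i\subseteq\T$ of total measure $\beta$, with reconstruction points $z_i\in\T$. Let $N=\sum_i\one_{T_i-z_i}$. It vanishes almost everywhere outside $[A]$, which we identify with $A$. The contribution of one cube to $N$ is the density of the image, under the error map, of Lebesgue measure on its balls. Hence $N/k$ is the average of $M^n$ independent and identically distributed elements of $L^1(A)$, each with norm $\beta$ and mean $\beta\one_A$.

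Averages of independent copies of an integrable random element of a separable Banach space converge almost surely to its mean \cite[Chapter 7]{lt}. Applying this in $L^1(A)$ and, with \eqref{eq:ballcost}, in $\R$, we can fix $M$ and the states so that
\[
\int_A\Big|\frac Nk-\beta\Big|\,d\mu\le\epsilon,\qquad\frac1k\sum_i\ell\big(k\nu(T_i)\big)\le R+2\epsilon.
\]

Delete from each $T_i$ the points $x$ for which $x-z_i$ lies in at least $k$ of the original sets $T_{i'}-z_{i'}$, $i'<i$. This replaces $N$ by $\min\{N,k\}$. The measure deleted is $\int(N-k)_+\,d\nu\le\epsilon$. Since $k\nu(T_i)\le1$ and $\ell'\ge-1$ on $(0,1]$, the trimmed pieces satisfy $k^{-1}\sum_i\ell(k\nu(T_i))\le R+3\epsilon$. They leave uncovered a set $U$ of measure $r\le2\epsilon$. By the identity $\ell(t)=\ell(kt)/k+t\ln k$, their cost is at most
\[
R+3\epsilon+(1-r)\ln k.
\]

It remains to dissect $U$ into $k\one_{[A]}-\min\{N,k\}$. The level sequence of this function has sum $r$ and at most $k$ nonzero terms. By Lemma~\ref{lem:dissect} with $w=2$, there is such a dissection of cost at most $r\ln(k/r)+r\ln2+I_2(r)$. Together, the two families form a dissection of $\T$ into $k\one_{[A]}$ with cost at most
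\[
\ln k+R+3\epsilon+r\ln\frac2r+I_2(r).
\]
Apply Proposition~\ref{prop:reduce} and let $\epsilon\to0$. This gives $H^*(A)\le R\log e$.

\emph{Second part.} We apply the first part to the quantizer of \cite{rsuq}, whose analysis we recall. Let $\Lambda_0$ be the packing lattice, of covolume $\mu(A)/\eta$. The state is a sequence $W_1,W_2,\dots$ of independent points, uniform over a basic cell of $\Lambda_0$. Given $x$, let $K$ be the first index with $x\in A+W_K+\lambda$ for some $\lambda\in\Lambda_0$, and output $W_K+\lambda$. (Output $0$ in the null event that there is no such index.) The error is $\Unif(A)$, and $K$ is geometric with entropy $H_b(\eta)/\eta$. For inputs in $\tau B_n$, the point $\lambda$ lies in a ball of radius $\tau+O(1)$, so it takes at most $(1+o(1))\eta\mu(\tau B_n)/\mu(A)$ values. The normalized entropy is therefore at most
\[
\frac{H_b(\eta)}\eta+\log\frac\eta{\mu(A)}=-\log\mu(A)+\frac{1-\eta}\eta\log\frac1{1-\eta}.
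\]
The last term is strictly less than $\log e$. Every bounded set has a lattice packing with $0<\eta<1$, which proves the final assertion.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Fix $\delta\in(0,1)$. Say that a periodic family of translates of $A$ has \emph{density} $u$ if it contains $u/\mu(A)$ translates per unit volume. We first construct $A$ so that every such family leaves uncovered a fraction of the space that is at least
\begin{equation}\label{eq:uncovered}
e^{-(1+\delta)u}-\delta.
\end{equation}

Choose $a\in(0,1)$ and an integer $b\ge1$ with $(1+1/b)/(1-a)^2\le1+\delta$. Choose $j_0$ with $(1-a)^{j_0}\le\delta$. Form $E_0\subseteq\Z/M\Z$ by including each element independently with probability $a$. For $j\ge1$ distinct shifts, the fraction of $\Z/M\Z$ missed by the corresponding translates of $E_0$ has mean $(1-a)^j$. Changing the membership of one element changes this fraction by at most $j/M$. By the bounded differences inequality \cite{mcd}, the fraction is below $(1-a)^j-\delta$ with probability at most $e^{-2\delta^2M/j^2}$.

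There are at most $(M+1)^{j_0}$ sets of at most $j_0$ shifts. For large $M$, we can therefore fix $E_0$ such that $|E_0|\ge a(1-a)M$ and any $j$ translates of $E_0$ miss a fraction at least $(1-a)^j-\delta$. This holds for all $j$: it is trivial for $j>j_0$, and repeated shifts only reduce the number of distinct translates. Define
\[
E=\{0\le i<bM:\ i\bmod M\in E_0\},\qquad A=\big(E+[0,1)\big)\times[0,1)^{n-1}.
\]
Then $\mu(A)\ge a(1-a)bM$.

Take a periodic family of translates $A+z$ with density $u$. Let $X$ be uniform over a period, and consider the $M$ points $X+(i,0,\dots,0)$, $0\le i<M$. A translate can contain one of them only if $X-z\in(-M,bM)\times[0,1)^{n-1}$. The indices $i$ that it contains lie in a translate of $E_0$ modulo $M$. The number $J$ of translates that satisfy this condition has
\[
\E J=\frac{(b+1)Mu}{\mu(A)}\le\frac{(1+1/b)u}{a(1-a)}.
\]
Each of the $M$ points is uniform modulo the period. So the uncovered fraction of the space is at least $\E(1-a)^J-\delta\ge(1-a)^{\E J}-\delta$. Since $-\ln(1-a)\le a/(1-a)$, this proves \eqref{eq:uncovered}.

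Now let $Q$ be a shift-periodic quantizer with error distribution $\Unif(A)$ and any lattice, of covolume $k\mu(A)$. Let $C_i$ be the cells from Appendix~\ref{app:reduce}, and let $v_i=\mu(C_i)/\mu(A)$. Each cell lies in a translate of $A$ up to a null set, so $v_i\le1$. Also, $\sum_iv_i=k$.

Given $\theta\in(0,1)$, write the number of indices with $v_i>\theta$ as $uk$. These cells and their lattice translates lie in a periodic family of translates of $A$ with density $u$. The remaining cells must cover the rest of the space. By \eqref{eq:uncovered},
\[
\frac1k\sum_i\min\{v_i,\theta\}\ge\theta u+e^{-(1+\delta)u}-\delta\ge\frac{\theta(1-\ln\theta)}{1+\delta}-\delta,
\]
where we used $\theta t+e^{-t}\ge\theta(1-\ln\theta)$ with $t=(1+\delta)u$. By \eqref{eq:integral},
\[
\frac{\bar H(Q)+\log\mu(A)}{\log e}=\frac1k\sum_i\ell(v_i)\ge\frac1{1+\delta}\int_\delta^1(1-\ln\theta)\,d\theta-\delta\ln\frac1\delta-1.
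\]
The right-hand side tends to $1$ as $\delta\to0$. Together with Theorem~\ref{thm:free}, this proves the first part.

For the second part, take $A$ from the first part. Let $\Lambda_1$ be the cubic lattice of covolume $k\mu(A)$, where the integer $k>1/\epsilon$ is large enough that the $\Lambda_1$-translates of $A$ are disjoint. The multiplicity function is $k\one_{[A]}$, so $p_1=\dots=p_k=1/k$ and $L(A,\Lambda_1)=-\log\mu(A)$. Hence $H^*(A,\Lambda_1)\ge L(A,\Lambda_1)+\log e-\epsilon$.

Let $A'$ be a union of $k$ distinct $\Lambda_1$-translates of $A$. Its volume equals the covolume, and it has the same multiplicity function. By Proposition~\ref{prop:reduce}, it has the same values of $H^*$ and $L$. Finally, apply a linear map that takes $\Lambda_1$ to $\Lambda$. This preserves both $p_1$ and $H^*-L$.

\section{Proof of Corollary~\ref{cor:cubic}}\label{app:cubic}

Rescale so that the ball has volume $1$ and $\Lambda=\Z^n$. Let $\sigma^2=1/(2\pi e)$. By Stirling's formula, the radius $\varrho$ of the ball satisfies $\varrho^2=(1+o(1))n\sigma^2$. If $Y$ is uniform over the ball, its first coordinate converges in distribution to $\mathcal N(0,\sigma^2)$. The periodic function $\log\varphi$ is bounded and continuous, so
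\[
\E\sum_{i=1}^n\log\varphi(Y_i)=(d+o(1))n.
\]
Both $m$ and $\prod_i\varphi(y_i)$ are probability densities on $\T$, and $[Y]$ has density $m$. The nonnegativity of relative entropy gives $\E\log m([Y])\ge(d+o(1))n$. In the other direction,
\[
m([y])\le\sum_{\lambda\in\Z^n}e^{(\varrho^2-\|y+\lambda\|^2)/(2\sigma^2)}
=e^{\varrho^2/(2\sigma^2)}(2\pi\sigma^2)^{n/2}\prod_{i=1}^n\varphi(y_i)
=e^{o(n)}\prod_{i=1}^n\varphi(y_i).
\]
Thus $\E\log m([Y])=(d+o(1))n$ and $\ln\max m=O(n)$. By \eqref{eq:sandwich}, $H(p)=(d+o(1))n$, and Theorem~\ref{thm:main} completes the proof.

\end{document}
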